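\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setenumerate{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathit{id}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\SH}{\mathrm{SH}}

\begin{document}
\title[Counting modulo $p$ for contactomorphisms]{Counting modulo $p$ for contactomorphisms of quotient spaces}
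\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act on an aspherical symplectic filling, freely at infinity but not everywhere. Cant, Kilgore and Zhang showed that the quotient of the ideal boundary carries contact spectral invariants, and is therefore orderable. When symplectic cohomology vanishes, they also constructed an analogue of Givental's nonlinear Maslov index. We give short proofs of both theorems. The spectral invariants are obtained without Floer cohomology: they come from a semigroup defined by drawing contact Hamiltonians on a disc, and the only rigidity input is the degree modulo $p$ of one compact moduli space of spheres. The index is the length of the longest Borsuk--Ulam sequence of chains in the ordinary Floer complex.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following class of contact manifolds, introduced by Cant, Kilgore and Zhang \cite{CKZ}.

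\begin{definition}
Let $G$ be a finite group. An \emph{aspherical $G$-filling} of a closed cooriented contact manifold $Y$ consists of:
\begin{itemize}
\item a convex-at-infinity symplectic manifold $(W^{2n},\omega)$ without compact components, with $\omega$ vanishing on spheres;
\item a symplectic $G$-action on $W$ which commutes with the Liouville flow near infinity and is free on the ideal boundary $\bd W$;
\item an identification $Y=\bd W/G$ of cooriented contact manifolds.
\end{itemize}
\end{definition}

They prove that $Y$ is orderable if the action on $W$ is not free. The reason, in the proof given here, is this. A failure of orderability would produce a closed oriented manifold mapping to $W$ with degree $\pm1$ modulo a prime $p$, and $W$ is open.

\subsection{Background}

Let $\cG$ be the universal cover of the identity component of the contactomorphism group of $Y$. Following Eliashberg and Polterovich \cite{EP}, write $\varphi\le\psi$ if $\psi\varphi^{-1}$ is generated by a non-negative contact Hamiltonian. This relation is transitive and bi-invariant, and $Y$ is \emph{orderable} if it is antisymmetric. Real projective spaces and lens spaces are orderable \cite{Giv,EP,San,GKPS}, while the standard spheres of dimension at least three are not \cite{EKP}.

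A contact isotopy $\varphi_t$, $t\in[0,1]$, lies on the \emph{discriminant} if $\varphi_1$ has a fixed point $y$ at which it preserves a contact form. Such a point is \emph{$W$-contractible} if the loop $\varphi_t(y)$ lifts to a loop in $\bd W$ which is contractible in $W$. The classes of isotopies with such a point form the \emph{$W$-contractible discriminant} $\cD\subset\cG$.

If $R$ is a Reeb flow, or any contact isotopy, then $R_s\in\cG$ denotes the class of $t\mapsto R_{st}$. A \emph{spectral invariant} for a Reeb flow $R$ is a function $c_R:\cG\to\R$ with these properties:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \emph{(spectrality)} $\varphi^{-1}R_s$ lies on the discriminant for $s=c_R(\varphi)$;
\item\label{R2} \emph{(monotonicity)} $\varphi\le\psi$ implies $c_R(\varphi)\le c_R(\psi)$;
\item\label{R3} \emph{(continuity from above)} $c_R(S_s\varphi)\to c_R(\varphi)$ as $s\to0+$, for every Reeb flow $S$;
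\item\label{R4} \emph{(normalization)} $c_R(\id)=0$;
\item\label{R5} \emph{(sub-additivity)} $c_R(\varphi\psi)\le c_R(\varphi)+c_R(\psi)$.
\end{enumerate}
The properties of Givental's index \cite{Giv} singled out in \cite{CKZ} concern a function $\mu:\cG\to\Z$:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} \emph{(monotonicity)} $\varphi\le\psi$ implies $\mu(\varphi)\le\mu(\psi)$;
\item\label{G2} \emph{(continuity from above)} $\mu(S_s\varphi)\to\mu(\varphi)$ as $s\to0+$, for every positive contact isotopy $S$;
\item\label{G3} \emph{(normalization)} $\mu(\id)=0$;
\item\label{G4} \emph{(non-triviality)} $\mu$ is unbounded above;
\item\label{G5} \emph{(discriminant)} $\mu$ is locally constant off the discriminant.
\end{enumerate}
In \cite{CKZ} these functions are regarded as functions on the space of isotopies, which amounts to pulling them back from $\cG$.

\subsection{Statement of main results and examples}

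We prove the two main theorems of \cite{CKZ}, with the same hypotheses and conclusions.

\begin{theorem}[{\cite[Theorem 1.10]{CKZ}}]\label{thm:R}
Let $W$ be an aspherical $G$-filling of $Y$ on which $G$ does not act freely. Then every Reeb flow $R$ on $Y$ has a spectral invariant $c_R$ satisfying \ref{R1}--\ref{R5}. Moreover, $R_s\varphi^{-1}\in\cD$ for $s=c_R(\varphi)$.
\end{theorem}

For connected $Y$, orderability follows. Indeed, a non-orderable $Y$ has a contractible positive loop \cite[Criterion 1.2.C]{EP}. Then $R_\epsilon\le\id$ for some $\epsilon>0$, whereas we will see that $c_R(R_\epsilon)=\epsilon$.

\begin{theorem}[{\cite[Theorem 1.11]{CKZ}}]\label{thm:G}
Let $W$ be an aspherical $G$-filling of $Y$, and let $p$ be a prime dividing the order of the stabilizer of some point. Suppose that the symplectic cohomology $\SH(W;\Z/p\Z)$, in the class of contractible loops, is zero. Then there is a function $\mu:\cG\to\Z$ which satisfies \ref{G1}--\ref{G5} and is locally constant on all of $\cG\setminus\cD$.
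\end{theorem}

Both theorems apply to lens spaces, with $W=\C^n$; further examples are listed in \cite[\S1.2]{CKZ}. Like the index constructed there, ours extends the Conley--Zehnder index, normalized so that a small positive rotation of $\C^n$ has $\CZ=n$.

\begin{proposition}\label{prop:CZ}
Let $G=\set{\pm1}$ act on $W=\C^n$. If $\varphi$ is the class of a path in $\mathrm{Sp}(2n)$ whose endpoint does not have the eigenvalue $1$, then $\mu(\varphi)=\CZ(\varphi)-n$.
\end{proposition}

\subsection{A semigroup and a length function}

Fix a prime $p$ dividing the order of a stabilizer. By Cauchy's theorem there is a subgroup $\Gamma=\langle g\rangle\subset G$ of order $p$ whose fixed set $F\subset W$ is non-empty. The results above follow from two structural statements, proved in \S\ref{sec:caps} and \S\ref{sec:ladders} respectively.

\begin{theorem}\label{thm:P}
There is a subset $\cP\subset\cG$ such that:
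\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\cP$ contains every $\varphi\ge\id$;
\item\label{P2} $\cP$ is closed under products;
\item\label{P3} $\cP$ is closed under conjugation;
\item\label{P4} $\cP\setminus\cD$ is a union of components of $\cG\setminus\cD$;
\item\label{P5} if $\varphi\le\id$ and $\varphi\notin\cD$, then $\varphi\notin\cP$.
\end{enumerate}
\end{theorem}

Roughly, $\cP$ consists of the Hamiltonians which extend over a disc with non-positive curvature, where we disregard the curvature on annuli whose circles all avoid $\cD$. The first four properties are cut-and-paste constructions. Only \ref{P5} involves holomorphic curves.

\begin{theorem}\label{thm:ell}
There is a monotone, locally constant function $\ell:\cG\setminus\cD\to\Z_{\ge0}$ which is unbounded if $\SH(W;\Z/p\Z)=0$.
\end{theorem}

The number $\ell(\varphi)$ records how long one can continue the sequence of equations
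\[
dc_1=c_0,\quad dc_2=(1-g)c_1,\quad dc_3=(1+g+\dots+g^{p-1})c_2,\quad\dots
\]
in the Floer complex of $\varphi$, starting from a cycle $c_0$ which is detected by $F$.

\subsection{Definition of the measurements}

The spectral invariant is
\begin{equation}\label{eq:c}
c_R(\varphi):=\inf\set{s:R_s\varphi^{-1}\in\cP}.
\end{equation}
For the index, let $R$ be the Reeb flow of the contact form fixed in \S\ref{sec:conv}, and put
\begin{equation}\label{eq:mu}
\begin{aligned}
m(\psi)&:=\ell(\psi)-\max\set{0,\ \ell(\psi^{-1})-2n-2}\qquad\text{for }\psi\notin\cD,\\
\bar m(\varphi)&:=\min\set{m(\psi):\psi\notin\cD\text{ and }R_\epsilon\varphi\le\psi\text{ for some }\epsilon>0},\\
\mu(\varphi)&:=\bar m(\varphi)-\bar m(\id).
\end{aligned}
\end{equation}
The second term of $m$ is there only for the sake of Proposition \ref{prop:CZ}. The axioms are checked in \S\ref{sec:axioms}.

\subsection{On earlier work}

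The proofs in \cite{CKZ}, which are the only ones we know of, use Borel-equivariant Floer cohomology as an $\infty$-functor, equivariant PSS maps, local Floer cohomology of crossings with the discriminant, and an equivariant pair-of-pants product. None of these is used here, and no result of \cite{CKZ} is assumed. We do not reprove their structural theorems about the $\infty$-functor, and we do not claim that our measurements coincide with theirs.

Several ingredients have clear precedents.
\begin{itemize}
\item Formula \eqref{eq:c} is modelled on the selectors which Allais and Arlove define from the order relation \cite{AA,Arl}, and on the Floer-theoretic selectors of \cite{Can24,DUZ,CKZ}.
\item Playing the existence of solutions of a perturbed Cauchy--Riemann equation against curvature is an idea of Gromov \cite{Gro}, developed for Hamiltonian connections in \cite{AS,Ent}. Our count modulo $p$ is of the kind used to exclude periodic maps with a single fixed point \cite{CoF}.
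\item Invariance of contact Floer homology off the discriminant is due to Uljarevi\'c and Zhang \cite{UZ}. We use instead a direct estimate for slow homotopies, in the spirit of \cite{CF}. The gradient bound in a translation-invariant metric is as in \cite{Can23}.
\item The equivariant transversality in \S\ref{sec:ladders} follows ideas of \cite{KS,SS}. The sequences $c_i$ come from Smith theory and from the homological proof of the Borsuk--Ulam theorem \cite{Wal}. See \cite{BLM} for Smith theory in Lagrangian Floer complexes.
\end{itemize}
We take for granted the standard elliptic theory of \cite{MS}. In \S\ref{sec:ladders} and \S\ref{sec:CZ} only, we also use the standard construction of the Floer complex and its continuation maps, with signs \cite{SZ,FH,FHS,Abo}.

\section{A priori estimates}

\subsection{Conventions}\label{sec:conv}

Fix a contact form $\alpha$ on $Y$ and lift it to $\bd W$. After scaling $\alpha$, there is a proper $G$-invariant function $r:W\to(0,\infty)$ such that $\set{r\ge1}=[1,\infty)\times\bd W$, with $\omega=\d(r\alpha)$ there and $G$ acting on the second factor. Fix a $\Gamma$-invariant compatible almost complex structure $J$ which is of contact type, and in particular Liouville invariant, on $\set{r\ge 1}$. We use two norms on $TW$:
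\[
\abs{v}^2=\omega(v,Jv),\qquad \norm{v}^2=\abs{v}^2/r.
\]
Both define complete metrics of bounded geometry, and the second is Liouville invariant on the end. The set $F$ is a closed $J$-complex submanifold of $\set{r<1}$, and $\Gamma$ acts freely on $W\setminus F$.

Hamiltonian vector fields are defined by $\d H=\omega(-,X_H)$. Functions on $Y$ are regarded as functions on the end of $W$. A function $H$ on $W$ \emph{extends} a function $h$ on $Y$ if $H-rh$ is constant outside a compact set; in families, the compact set is fixed. For example, $\chi(r)h$ extends $h$, where $\chi\ge0$ is a fixed function with $\chi(r)=0$ for $r\le2$ and $\chi(r)=r$ for $r\ge3$.

Contact Hamiltonians $h_t$ are $1$-periodic in $t$, and $[h]\in\cG$ is the class generated by $h$. We use the following elementary facts.
\begin{enumerate}[label=(\roman*)]
\item $[h]\in\cD$ if and only if $rh_t$ has a $1$-periodic orbit in the symplectization of $\bd W$ whose projection to $\bd W$ is contractible in $W$. The set $\cD$ is closed, and is invariant under inversion and conjugation.
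\item $\varphi\le\psi$ if and only if $\varphi=[h]$ and $\psi=[h']$ for some $h\le h'$. In particular, $R_{-a}\le\varphi\le R_a$ for large $a$.
\item\label{fact:path} If $[h^0]$ and $[h^1]$ lie in the same component of $\cG\setminus\cD$, then $h^0$ and $h^1$ are joined by a smooth path $h^\sigma$ with $[h^\sigma]\notin\cD$. If both vanish near $t=0$, the path can be chosen to do so. To see this, join the two isotopies by a family of isotopies, and reparametrize $t$ so that they are stationary near $t=0,1$. The reparametrization is reached by linear interpolation, which does not change the class in $\cG$.
\item The periods of a Reeb flow are bounded away from zero and form a nowhere dense set. Thus $R_s\notin\cD$ for small $s\ne0$ and for a dense set of $s$.
\end{enumerate}

\subsection{Loops off the discriminant}

The following lemma is the only way in which the analysis sees $\cD$.

\begin{lemma}\label{lem:loop}
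Let $H_\sigma$, $\sigma\in[0,1]$, be a smooth family of $1$-periodic Hamiltonians extending $h_\sigma$, where $[h_\sigma]\notin\cD$. There is a constant $C$ such that, for every $\sigma$ and every contractible loop $\gamma$ in $W$,
\begin{equation}\label{eq:loop}
\max r\circ\gamma\le C\Big(1+\int_0^1\abs{\gamma'-X_{H_\sigma}(\gamma)}^2\d t\Big).
\end{equation}
Consequently there is a constant $C'$ such that, for every $L>0$ and every smooth $u:[0,L]\times\R/\Z\to W$ whose loops are contractible,
\begin{equation}\label{eq:slow}
\iint\abs{(\bd_sH_{s/L})(u)}\d s\,\d t\le C'+\frac{C'}{L}\iint\abs{\bd_tu-X_{H_{s/L}}(u)}^2\d s\,\d t.
\end{equation}
\end{lemma}

\begin{proof}
Write $e$ for the integral in \eqref{eq:loop}. By homogeneity on the end, there is a constant $c$ with $\abs{\d\sqrt r(v)}\le c\abs{v}$ and $\abs{X_{H_\sigma}}\le c\sqrt r$. Hence $\rho=\sqrt{r\circ\gamma}$ satisfies $\abs{\rho'}\le c\abs{\gamma'-X_{H_\sigma}}+c^2\rho$, and Gronwall's inequality gives
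\[
\max\rho\le\mathrm{const}\cdot(\min\rho+\sqrt e).
\]

Suppose that \eqref{eq:loop} fails along a sequence $(\sigma_k,\gamma_k)$, so that $M_k=\max r\circ\gamma_k$ satisfies $M_k/(1+e_k)\to\infty$. Then $\min r\circ\gamma_k\ge c'M_k$ for large $k$ and some $c'>0$. Divide the coordinate $r$ by $M_k$. The resulting loops lie in the compact part $[c',1]\times\bd W$ of the symplectization. They solve Hamilton's equation for $rh_{\sigma_k}$ up to an error whose squared $L^2$ norm is $e_k/M_k\to0$. They are therefore bounded in $W^{1,2}$, and a subsequence converges uniformly to a $1$-periodic orbit of some $rh_\sigma$. The projection of this orbit to $\bd W$ is homotopic in $W$ to $\gamma_k$ for large $k$. Thus $[h_\sigma]\in\cD$, a contradiction.

Finally, $\abs{\bd_sH_{s/L}}\le\mathrm{const}\cdot r/L$, so integrating \eqref{eq:loop} over $s$ gives \eqref{eq:slow}.
\end{proof}

\subsection{Gradient bound}

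Let $\Sigma$ be a Riemann sphere or the cylinder $\R\times\R/\Z$. Let $K$ be a one-form on $\Sigma$ with values in Hamiltonians that extend functions on $Y$. We consider the equation
\begin{equation}\label{eq:CR}
(\d u-X_K(u))^{0,1}=\nu(z,u),\qquad u:\Sigma\to W,
\end{equation}
where the inhomogeneous term $\nu$ has compact support. The compatible almost complex structure may depend on $z\in\Sigma$, but it equals $J$ outside a compact subset of $W$. On the cylinder we take $\nu=0$ and $K=H_{s,t}\d t$, and require the data to be independent of $s$ near each end. The energy is $E(u)=\frac12\int\abs{\d u-X_K(u)}^2$.

\begin{lemma}\label{lem:grad}
For each $E_0$, the quantity $\norm{\d u}$ is uniformly bounded over all solutions with $E(u)\le E_0$. In particular, the functions $\log r\circ u$ are uniformly Lipschitz.
\end{lemma}

\begin{proof}
Otherwise Hofer's lemma \cite[\S4.6]{MS} gives rescalings $v_k$ of solutions, defined on discs exhausting $\C$, with $\norm{\d v_k(0)}=1$ and $\norm{\d v_k}\le2$. The terms $X_K$ and $\nu$ are bounded, with their derivatives, in the metric $\norm{\cdot}$, so they disappear in the limit.

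Suppose that $r(v_k(0))\to\infty$ along a subsequence. Divide the coordinate $r$ by $r(v_k(0))$. This preserves $J$ and $\norm{\cdot}$, and divides the energy by $r(v_k(0))$. The limit is a non-constant holomorphic plane of zero area in the symplectization, which is absurd.

So a subsequence converges to a non-constant holomorphic plane of finite area in $W$. Finiteness of the area gives circles of radii tending to infinity whose images have length at most $1$. By the monotonicity lemma, the images of the discs they bound have uniformly bounded diameter. The plane therefore has bounded image, and it extends to a non-constant holomorphic sphere. This contradicts asphericity.
\end{proof}

\begin{corollary}\label{cor:cyl}
On the cylinder, suppose that the Hamiltonians at the two ends extend $h^\pm$ with $[h^\pm]\notin\cD$. Then the solutions with contractible loops and $E(u)\le E_0$ stay in a compact subset of $W$.
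\end{corollary}

\begin{proof}
By \eqref{eq:loop}, each unit interval in either end contains an $s$ for which $r\circ u(s,-)$ is bounded in terms of $E_0$. Now apply Lemma \ref{lem:grad}.
\end{proof}

\section{Caps and a count modulo $p$}\label{sec:caps}

\subsection{Admissible forms}

Let $\Sigma$ be a compact oriented surface. We consider one-forms $\kappa$ on $\Sigma$ with values in $C^\infty(Y)$ which, near each point, can be written as $h_{s,t}\d t$ in some oriented coordinates $(s,t)$. The condition $\d\kappa\le0$ then reads $\bd_sh_{s,t}\le0$.

\begin{definition}
A \emph{neck} of $\kappa$ is an orientation-preserving embedding of $[0,1]\times\R/\Z$ into the interior of $\Sigma$ on which $\kappa=h_{s,t}\d t$, with $[h_s]\notin\cD$ for every $s$. An \emph{admissible form} is a form $\kappa$ together with finitely many disjoint necks, outside of which $\d\kappa\le0$.
\end{definition}

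This definition involves neither the size of $\d\kappa$ on the necks nor a complex structure on $\Sigma$.

\subsection{Admissible forms on the sphere}

\begin{proposition}\label{prop:sphere}
An admissible form on $S^2$ has no necks.
\end{proposition}

\begin{proof}
Suppose that $\kappa$ is admissible and has at least one neck. Put $K=\chi(r)\kappa$. This is $\Gamma$-invariant, and it vanishes on $\set{r\le2}$. Reparametrize each neck as $[0,L]\times\R/\Z$, and give $S^2$ a complex structure which is standard in these coordinates. We study \eqref{eq:CR} for the fixed structure $J$ and for $\Gamma$-invariant $\nu$.

\emph{Step 1: compactness.} In coordinates where $K=H\d t$, we have
\[
\omega(\bd_su,\bd_tu-X_H)=\omega(\bd_su,\bd_tu)-\bd_s(H(u))+(\bd_sH)(u).
\]
Stokes' theorem and asphericity therefore give, for every solution,
\[
E(u)=\int_{S^2}\abs{\nu(z,u)}^2+\int_{S^2}\chi(r(u))\,(\d\kappa)(u).
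\]
The last integrand is non-positive off the necks. The loops of a neck are contractible in $S^2$, so \eqref{eq:slow} bounds the total contribution of the necks by $C+CE(u)/L$, with $C$ independent of $L$. Fix $L\ge2C$. Then $E(u)$ is bounded in terms of $\nu$ alone.

Applying \eqref{eq:loop} on one neck, we find that every solution meets a fixed compact set. By Lemma \ref{lem:grad} and elliptic regularity, the space $\cM_\nu$ of null-homotopic solutions is compact, for every $\nu$.

\emph{Step 2: transversality.} Choose $r_1>1$ so that every element of $\cM_0$ meets $\set{r<r_1}$. Let $U=\set{1<r<r_1}$, and take $\nu$ supported in $S^2\times\overline U$.

A solution which misses $U$ lies in $\set{r\ge r_1}$ or in $\set{r\le1}$. In the first case it belongs to $\cM_0$, which the choice of $r_1$ excludes. In the second it is a holomorphic sphere, hence constant. At such a constant the linearized operator is the standard $\bar\bd$ on a trivial bundle. It is onto, and its kernel consists of the constant sections.

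Every other solution maps an open subset of $S^2$ into $U$. The group $\Gamma$ acts freely on $U$, and $\nu$ depends on $z\in S^2$, so invariance places no restriction on $\nu$ along this part of the graph of $u$. A non-zero cokernel element cannot vanish on an open set. Hence the universal linearized operator is onto, both for the equation itself and for the equation with a point constraint.

Fix $z_0\in S^2$ and $q\in F$. By the Sard--Smale theorem, we can choose an invariant $\nu$ such that $\cM_\nu$ is cut out transversally and $q$ is a regular value of
\[
\mathrm{ev}:\cM_\nu\to W,\qquad u\mapsto u(z_0).
\]

\emph{Step 3: the count.} The space $\cM_\nu$ is a closed manifold of dimension $2n$. It carries the canonical orientation of a moduli space of closed curves, obtained by deforming the linearized operators to complex linear ones \cite[\S3.1]{MS}. The group $\Gamma$ preserves $J$, $K$ and $\nu$. So it acts on $\cM_\nu$ preserving the orientation, and $\mathrm{ev}$ is equivariant.

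The component of $W$ containing $q$ is non-compact, so $\mathrm{ev}$ has degree zero over it. On the other hand, a point of $\mathrm{ev}^{-1}(q)$ fixed by $\Gamma$ is a solution with values in $F\subset\set{r<1}$, hence it is the constant $q$. The remaining points of $\mathrm{ev}^{-1}(q)$ come in orbits of $p$ points with equal signs. Thus the degree is $\pm1$ modulo $p$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}

In this subsection all contact Hamiltonians vanish for $t$ near $0$. Every class in $\cG$ has such a generator, which can be taken non-negative if the class is $\ge\id$, and non-positive if it is $\le\id$. We write $h*k$ for the concatenation ``$h$, then $k$'', so that $[h*k]=[k][h]$.

\begin{definition}
A \emph{cap} for $h$ is an admissible form on a disc which equals $h_t\d t$ on an oriented collar $[0,\epsilon)\times\R/\Z$ of the boundary. We set
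\[
\cP=\set{[h]:h\text{ has a cap}}.
\]
\end{definition}

\ref{P1}. Let $h\ge0$. On the disc $([0,\infty)\times\R/\Z)\cup\set{\infty}$, take $\beta(s)h_t\d t$, where $\beta$ is non-increasing, equals $1$ near $0$, and vanishes for $s\ge1$. This is a cap for $h$.

\ref{P2}. Given caps for $h$ and $k$, join the two discs by a band attached along boundary arcs near $t=0$, and extend the form by zero over the band. The result is a cap for $h*k$.

\ref{P3}. Given any $k$, let $\bar k_t=-k_{1-t}$, so that $[\bar k]=[k]^{-1}$. The closed form $k_t\d t$ on the square $[0,1]^2$, with corners rounded, is a cap for $k*\bar k$. If $h$ has a cap, then so does $h*k*\bar k$, by the previous construction. Moving the origin of the coordinate $t$ on the collar gives a cap for $\bar k*h*k$, whose class is $[k][h][k]^{-1}$.

\ref{P4}. Suppose that $h^1$ has a cap, and that $[h^0]$ and $[h^1]$ lie in the same component of $\cG\setminus\cD$. Take a path $h^s$ as in \S\ref{sec:conv}\ref{fact:path}, stationary near its endpoints. Attach the neck $h^s_t\d t$ to the cap, followed by a new collar. This gives a cap for $h^0$ with at least one neck.

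\ref{P5}. Let $h\le0$, and suppose that $[h]\in\cP\setminus\cD$. By the previous paragraph, $h$ has a cap with at least one neck. Glue on the disc $\set{-\infty}\cup((-\infty,0]\times\R/\Z)$ with the form $\beta(-s)h_t\d t$, where $\beta$ is as above. Since $h\le0$, this form satisfies $\d\kappa\le0$. We obtain an admissible form on $S^2$ with a neck, contradicting Proposition \ref{prop:sphere}.\qed

\medskip

Theorem \ref{thm:R} needs nothing further, and the reader interested only in that result can go to \S\ref{sec:axR}.

\section{Ladders in the Floer complex}\label{sec:ladders}

Let $\bk=\Z/p\Z$, and let $R$ be the Reeb flow of $\alpha$. All periodic orbits in this section are contractible in $W$. The action of an orbit is $\cA(\gamma)=\int H_t(\gamma)\d t-\int_D\omega$, where $D$ is any disc bounded by $\gamma$. A solution of Floer's equation
\[
\bd_su+J_{s,t}(u)(\bd_tu-X_{H_{s,t}}(u))=0
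\]
has an input $\gamma_+$ at $s=+\infty$ and an output $\gamma_-$ at $s=-\infty$, and
\begin{equation}\label{eq:energy}
E(u)=\cA(\gamma_-)-\cA(\gamma_+)+\iint(\bd_sH_{s,t})(u)\,\d s\,\d t.
\end{equation}
In particular, the differential strictly raises the action.

\subsection{The model along the fixed set}

Choose a positive Morse--Smale function $f$ on $F$. Use the exponential map to identify a neighborhood of $F$ in $\set{r<1}$ with a disc bundle of normal vectors $(x,v)$. Define the invariant Hamiltonian
\[
H^F(x,v)=\delta f(x)\,\beta(\abs{v}^2),
\]
extended by zero to $W$. Here $\beta\ge0$ has small support, $\beta(0)=1$, and $\beta'<0$ wherever $\beta>0$.

For small $\delta>0$, the $1$-periodic orbits of $H^F$ are its critical points. Those in $F$ are the critical points of $f$, and they are non-degenerate orbits. At the others $H^F$ vanishes. Let $B$ be the $\bk$-vector space spanned by the orientation lines of the orbits in $F$.

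\begin{lemma}\label{lem:model}
For small $\delta$, the Floer cylinders of $(H^F,J)$ contained in $F$ are independent of $t$, and they are regular as cylinders in $W$. Counting them defines a differential $d_B$ on $B$ with cohomology $H^*(F;\bk)\ne0$.
\end{lemma}

\begin{proof}
This is the usual comparison of Floer and Morse theory \cite[\S7]{SZ}. We include the argument, since we make no assumption on the first Chern class.

By asphericity these cylinders have energy at most $\delta\max f$. Suppose that $\delta_k\to0$ and that the cylinders $u_k$ depend on $t$. Translate them so that $\abs{\bd_tu_k}$ attains its maximum $M_k>0$ on $\set{s=0}$. A subsequence converges to a constant in $C^\infty_{\mathrm{loc}}$. In a chart, $\xi_k=\bd_tu_k/M_k$ solves a linear equation whose coefficients converge to those of $\bar\bd$. So a subsequence of $\xi_k$ converges to a non-zero bounded holomorphic map from the cylinder to $\C^n$, which must be constant. This is impossible, because $\int\xi_k(0,t)\,\d t=0$.

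For a $t$-independent cylinder, $\bd_t$ commutes with the linearized operator and with its adjoint. The same argument, applied to $\bd_t\xi$ for $\xi$ in the kernel of either operator, shows that these kernels consist of $t$-independent sections. So it is enough to check that the Morse-theoretic operator $\nabla_s+\mathrm{Hess}\,H^F$ is onto. It splits into a part tangent to $F$, which is onto by the Morse--Smale condition, and a normal part. The normal part is invertible, because the normal Hessian is negative definite.

The non-constant Fourier modes in $t$ contribute invertible operators, so the Floer signs are the Morse signs for $H^F$. The negative eigenspace of the Hessian of $H^F$ is the sum of that of $f$ and the normal space of $F$. The normal bundle is complex, hence oriented. Thus $(B,d_B)$ is the Morse complex of $f$ with untwisted coefficients.
\end{proof}

We fix such a $\delta$ from now on.

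\subsection{Invariant Floer data}

\begin{definition}
Let $[h]\notin\cD$. A \emph{datum} for $h$ is a $\Gamma$-invariant $1$-periodic pair $(H_t,J_t)$ such that:
\begin{itemize}
\item $H$ extends $h$, and the compatible structure $J_t$ equals $J$ outside a compact set;
\item $(H_t,J_t)$ agrees with $(H^F,J)$ to infinite order along $F$;
\item all orbits are non-degenerate and all Floer cylinders are regular.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:data}
Let $[h]\notin\cD$. Every invariant $H$ which extends $h$ and equals $H^F$ near $F$ can be made part of a datum by an arbitrarily small, compactly supported perturbation.
\end{lemma}

\begin{proof}
The orbits form a compact set by \eqref{eq:loop}, and those in $F$ are isolated. The others therefore lie in a compact subset of $W\setminus F$. A generic perturbation pulled back from $(W\setminus F)/\Gamma$, and supported near this subset, makes them non-degenerate.

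Cylinders in $F$ are regular by Lemma \ref{lem:model}, and stationary cylinders are always regular. Let $u$ be any other cylinder, and let $v=g^ju$ with $0<j<p$. Then $v$ is not a translate of $u$. Indeed, if $v(s,t)=u(s+c,t)$, then $u(s+pc,t)=u(s,t)$, so $c=0$ and $u$ lies in $F$. We claim that the closed set
\[
Z=\set{(s,t):u(s,t)\in v([-\infty,\infty],t)}
\]
has no interior.

The zeros of $\bd_su$ and $\bd_sv$ are discrete \cite[\S4]{FHS}. If $Z$ had interior, it would thus have an interior point $(s_0,t_0)$ such that $u(s_0,t_0)\ne v(\pm\infty,t_0)$ and $\bd_sv(-,t_0)$ never vanishes. Then $v(-,t_0)$ takes the value $u(s_0,t_0)$ finitely often, and $(s,t)\mapsto(v(s,t),t)$ is an embedding near each such point. Hence, on some open set, $u(s,t)=v(\sigma(s,t),t)$ with $\sigma$ smooth and $\bd_sv\ne0$. Floer's equation gives
\[
(\bd_s\sigma-1)\bd_sv+(\bd_t\sigma)J_t\bd_sv=0.
\]
So $\sigma=s+c$, and unique continuation makes $v$ a translate of $u$. This contradiction proves the claim.

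By \cite[Theorem 4.3]{FHS}, there is an open dense set of points $(s,t)$ at which $\bd_su\ne0$ and $u(s,t)\ne u(s',t)$ for all $s'\in[-\infty,\infty]\setminus\set{s}$. By the claim, this remains true after removing the sets $Z$ for all $j$. At a remaining point $u(s,t)\notin F$, and a variation of $J_t$ concentrated near $(t,u(s,t))$ extends invariantly without meeting $u$ anywhere else. This is what the proof of generic regularity in \cite[\S5]{FHS} requires. That proof therefore applies to invariant variations which vanish to infinite order along $F$ and are supported in a compact neighborhood of all the orbits.
\end{proof}

By \eqref{eq:energy} and Corollary \ref{cor:cyl}, a datum has a finite-dimensional Floer complex $(C,d)$ over $\bk$, spanned by the orientation lines of its orbits. The group $\Gamma$ acts on it by chain maps. It permutes the orbits outside $F$ freely. It acts trivially on $B\subset C$, since $1$ is the only $p$-th root of unity in $\bk$.

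Let $\pi:C\to B$ be the projection along the orbits outside $F$. It is equivariant, but need not be a chain map. Put
\[
N=1+g+\dots+g^{p-1}.
\]
Then $\pi N=0$, and every invariant chain has the form $c=\pi c+Nc'$.

\subsection{Continuation maps}

\begin{lemma}\label{lem:cont}
Let $C^\pm$ be the complexes of data for $h^\pm$. Assume either that $h^+\le h^-$, or that $[h^+]$ and $[h^-]$ lie in the same component of $\cG\setminus\cD$. Then there is an equivariant chain map $\mathfrak c:C^+\to C^-$ such that $\pi\mathfrak c(c)=\pi c$ for every invariant chain $c$.
\end{lemma}

\begin{proof}
Choose a path $h_\sigma$ from $h^-$ to $h^+$, stationary near its endpoints. In the first case take $\bd_\sigma h_\sigma\le0$, and in the second take $[h_\sigma]\notin\cD$. Lift it to a path of invariant pairs $(H_\sigma,J_\sigma)$ joining the two data and satisfying the first two conditions on a datum. Use Floer's equation with $\sigma=s/L$ for $s\in[0,L]$.

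In the first case $\bd_sH$ is bounded above, so \eqref{eq:energy} bounds the energy. In the second, \eqref{eq:slow} bounds the last term of \eqref{eq:energy} by $C+CE(u)/L$, with $C$ independent of $L$, and we take $L$ large. Both bounds survive a compactly supported perturbation of $H_{s,t}$. Corollary \ref{cor:cyl} then gives compactness up to breaking.

Choose $r_1$ so that all solutions lie in $\set{r<r_1}$. Perturb $H_{s,t}$ by an invariant function supported in $[0,L]\times\R/\Z\times\set{r\le r_1}$ and vanishing to infinite order along $F$. Solutions in $F$ solve the equation of Lemma \ref{lem:model}, so they are regular. For any other solution, $u^{-1}(F)=\set{u=gu}$ is nowhere dense by unique continuation. Moreover $u$ meets $\set{r<r_1}$ over $0<s<L$, as otherwise it would solve the unperturbed equation. So $u$ maps an open set into the region where the perturbation is unrestricted. A generic perturbation thus makes all solutions regular, and counting the rigid ones defines an equivariant chain map $\mathfrak c$.

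Since $\pi\mathfrak cN=\pi N\mathfrak c=0$, it remains to compute $\pi\mathfrak c$ on $B$. Between two orbits in $F$, the solutions not contained in $F$ come in $\Gamma$-orbits of $p$ elements with equal signs, and contribute zero. The solutions in $F$ solve an $s$-independent equation, so the rigid ones are stationary. These contribute the identity.
\end{proof}

For constant $h^+\le h^-$, these are the usual continuation maps. By definition, $\SH(W;\bk)$ is the direct limit of the cohomology groups which they connect.

\subsection{Ladders}

Put $T_i=1-g$ for odd $i$ and $T_i=N$ for even $i$. In $\bk[\Gamma]=\bk[\tau]/(\tau^p)$, with $\tau=1-g$, we have $N=\tau^{p-1}$. Hence
\begin{equation}\label{eq:exact}
\ker T_i=\operatorname{im}T_{i-1}\quad\text{on }\bk[\Gamma].
\end{equation}

\begin{definition}
A \emph{ladder} in $C$ is a sequence of chains $c_0,\dots,c_j$ such that:
\begin{itemize}
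\item $c_0$ is an invariant cycle, and $\pi c_0$ represents a non-zero cohomology class of $(B,d_B)$;
\item $dc_1=c_0$ if $j\ge1$, and $dc_{i+1}=T_ic_i$ for $1\le i<j$.
\end{itemize}
Its \emph{obstruction} is $c_0$ if $j=0$, and $T_jc_j$ otherwise.
\end{definition}

The obstruction is a cycle, and the ladder can be prolonged exactly when this cycle is a boundary.

Let $\ell(C)$ be the supremum of the number of terms in a ladder, or $0$ if there are no ladders. The maps of Lemma \ref{lem:cont} send ladders to ladders. So $\ell(C)$ depends only on the component of $\cG\setminus\cD$ containing $[h]$, and it defines a monotone, locally constant function $\ell$ on $\cG\setminus\cD$. For the moment this function could take the value $\infty$.

\subsection{Proof of Theorem \ref{thm:ell}}

\subsubsection{A datum for the Reeb flow}

Let $a>0$ not be a period of $R$. Take $H=H^F+a\theta(r)$, where $\theta$ is convex, vanishes for $r\le\lambda$, and has slope $1$ at infinity. Its orbits in $F$ have positive action, and its other constant orbits have action zero.

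A non-constant orbit at level $r$ lies over a Reeb orbit $y$ in $\set{r=1}$, of period $T=a\theta'(r)$. Convexity gives $a\theta(r)\le(r-\lambda)T$. So, for a disc $D$ bounded by $y$, the action is
\[
a\theta(r)-(r-1)T-\int_D\omega\ \le\ -(\lambda-1)T-\int_D\omega.
\]
The Reeb orbits of period at most $a$ which are contractible in $W$ form a compact set. Hence $T$ is bounded away from zero and $\int_D\omega$ is bounded. For large $\lambda$, all these actions are therefore negative.

Lemma \ref{lem:data} now gives a datum for $R_a$ in which the orbits in $F$ have larger action than all other orbits. For this datum $B$ is a subcomplex. Its differential is $d_B$, because the cylinders not contained in $F$ again cancel in groups of $p$.

Add the free $\Gamma$-orbits of generators one at a time, in order of decreasing action. This gives a filtration by $\Gamma$-invariant subcomplexes
\[
B=C_0\subset C_1\subset\dots\subset C_M=C,
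\]
with $C_k/C_{k-1}\cong\bk[\Gamma]$ and $dC_k\subset C_{k-1}$ for $k\ge1$.

\subsubsection{Finiteness}\label{sec:finite}

Suppose that $c_0,\dots,c_j$ is a ladder in $C_k$, with $j\ge2$ and $k\ge1$. For $1\le i<j$ we have $T_ic_i=dc_{i+1}\in C_{k-1}$. By \eqref{eq:exact}, there is $b_i\in C_k$ with $c_i-T_{i-1}b_i\in C_{k-1}$. Put $b_j=0$ and
\[
c_0'=c_0-Ndb_1,\qquad c_i'=c_i-T_{i-1}b_i-db_{i+1}\quad(1\le i<j).
\]
Then $c_0'$ is invariant, $\pi c_0'=\pi c_0$ and $dc_1'=c_0'$. Since $T_iT_{i-1}=0$, we also have $dc_{i+1}'=T_ic_i'$. So $c_0',\dots,c_{j-1}'$ is a ladder in $C_{k-1}$.

A ladder with $M+2$ terms would thus give a ladder $c_0,c_1$ in $B$. This is impossible, since then $\pi c_0=d_Bc_1$. Hence $\ell(R_a)\le M+1$. Every element of $\cG$ lies below some such $R_a$, so $\ell$ is finite everywhere.

\subsubsection{Unboundedness}

By Lemma \ref{lem:model}, the subcomplex $B$ above contains a cycle which is not a boundary in $B$. It is a ladder with one term. Suppose that $\SH(W;\bk)=0$. Then the obstruction of any ladder for $R_a$ becomes a boundary after continuation to some $R_b$, so the image of the ladder can be prolonged. By induction, $\ell$ is unbounded.\qed

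\section{Verifying the axioms}\label{sec:axioms}

\subsection{Proof of Theorem \ref{thm:R}}\label{sec:axR}

Let $R$ be any Reeb flow, and put $I(\varphi)=\set{s:R_s\varphi^{-1}\in\cP}$, so that $c_R=\inf I$. By \ref{P1} and \ref{P2}, the set $I(\varphi)$ is non-empty and closed under increasing $s$.

\subsubsection{Normalization}

By \ref{P1}, $I(\id)$ contains $[0,\infty)$. By \ref{P5}, it contains no small negative number, and hence no negative number. So $I(\id)=[0,\infty)$, which gives \ref{R4} and $c_R(R_s)=s$.

\subsubsection{Sub-additivity and finiteness}

We have
\[
R_{s+t}(\varphi\psi)^{-1}=\big(R_s(R_t\psi^{-1})R_s^{-1}\big)\big(R_s\varphi^{-1}\big).
\]
So \ref{P2} and \ref{P3} give $I(\varphi)+I(\psi)\subset I(\varphi\psi)$. Taking $\psi=\varphi^{-1}$ shows that $I(\varphi)$ is bounded below. Thus $c_R$ is real-valued and satisfies \ref{R5}.

\subsubsection{Monotonicity}

If $\varphi\le\psi$, then $R_s\varphi^{-1}=(R_s\psi^{-1})(\psi\varphi^{-1})$ and $\psi\varphi^{-1}\in\cP$. Hence $I(\psi)\subset I(\varphi)$, which is \ref{R2}.

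\subsubsection{Continuity from above}

Let $S$ be a positive isotopy and let $\epsilon>0$. For small $s>0$ we have $\id\le S_s\le R_\epsilon$. So $c_R(\varphi)\le c_R(S_s\varphi)\le c_R(\varphi)+\epsilon$, which gives \ref{R3}.

\subsubsection{Spectrality}

Let $c=c_R(\varphi)$, and suppose that $R_c\varphi^{-1}\notin\cD$. Since $\cD$ is closed, \ref{P4} shows that $I(\varphi)$ contains either all or none of the numbers near $c$. Both alternatives contradict $c=\inf I(\varphi)$. Thus $R_c\varphi^{-1}$ lies in $\cD$, and so does its conjugate $\varphi^{-1}R_c$. This proves \ref{R1} and the last assertion of the theorem.\qed

\subsection{Proof of Theorem \ref{thm:G}}

Inversion preserves $\cD$ and reverses the order. So the function $m$ in \eqref{eq:mu} is monotone and locally constant on $\cG\setminus\cD$. Every $\varphi$ lies between two elements $R_{\pm a}\notin\cD$, so the minimum defining $\bar m(\varphi)$ exists. Properties \ref{G1} and \ref{G3} are immediate from the definition.

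\subsubsection{Continuity from above}

Let $\psi\ge R_\epsilon\varphi$ realize $\bar m(\varphi)$, and let $S$ be a positive isotopy. For small $s>0$ we have $S_s\le R_{\epsilon/2}$, so $R_{\epsilon/2}S_s\varphi\le\psi$. Hence $\bar m(\varphi)\le\bar m(S_s\varphi)\le m(\psi)=\bar m(\varphi)$, which proves \ref{G2}.

\subsubsection{Discriminant}

Let $\varphi\notin\cD$. Monotonicity of $m$ gives $\bar m(\varphi)\ge m(\varphi)$, and taking $\psi=R_\epsilon\varphi$ with $\epsilon$ small gives equality. Thus $\mu$ is locally constant on $\cG\setminus\cD$, which includes \ref{G5}.

\subsubsection{Non-triviality}

As $a\to\infty$ through non-periods, Theorem \ref{thm:ell} shows that $\ell(R_a)\to\infty$ while $\ell(R_{-a})$ stays bounded. So $\mu(R_{\pm a})\to\pm\infty$, which proves \ref{G4}.\qed

\subsection{Proof of Proposition \ref{prop:CZ}}\label{sec:CZ}

Here $p=2$ and $F=\set{0}$, and the Floer complexes are $\Z$-graded by $n-\CZ$. The space $B$ is spanned by one generator $b$, of degree $2n$. Put $e=n+\CZ(\varphi)$, and let $C$ be the complex of a datum for $\varphi$. Its cohomology can also be computed from the quadratic Hamiltonian generating $\varphi$, which has a single orbit. So the cohomology is concentrated in degree $2n-e$. We claim that
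\begin{equation}\label{eq:linear}
\ell(\varphi)=\max\set{0,e+1}.
\end{equation}

Taking homogeneous components, we need only consider ladders with $\deg c_i=2n-i$. Such a ladder $c_0,\dots,c_j$ can be prolonged whenever $j\ne e$. A ladder with $j>e$ could thus be prolonged forever, contrary to \S\ref{sec:finite}. This gives the upper bound in \eqref{eq:linear}.

For the lower bound, let $e\ge0$. It is enough to find a ladder with one term. In degrees above $2n$, the bounded complex $C$ is exact and free over $\bk[\Gamma]$. Hence $dC^{2n}$ is projective, and so free. It follows that $C^{2n}$ is the direct sum of the cycles and a free submodule. The component of $b$ in the free submodule is invariant, so it lies in the image of $N$ and is killed by $\pi$. The other component is an invariant cycle $c_0$ with $\pi c_0=b$. This proves \eqref{eq:linear}.

Since $\CZ(\varphi^{-1})=-\CZ(\varphi)$, substituting \eqref{eq:linear} into \eqref{eq:mu} gives
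\[
m(\varphi)=\max\set{0,e+1}-\max\set{0,-e-1}=\CZ(\varphi)+n+1.
\]
By continuity from above, $\bar m(\id)$ is the value of $m$ on a small positive rotation, namely $2n+1$. Therefore $\mu(\varphi)=\CZ(\varphi)-n$.\qed

\end{document}
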